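\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uE}{\underline{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}{\Large\bf Optimal Mass Transportation at the Ground Energy}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Tonelli Lagrangian on a compact manifold defines a transport cost $D_E$ for each energy $E$ not below the ground (Ma\~n\'e critical) energy $\uE$. Monge's problem for this cost is known to be solvable if $E>\uE$. This paper treats $E=\uE$, where transport rays may be infinite, be recurrent, or branch through the Aubry set. An optimal map exists for every absolutely continuous source which does not exceed the target on the rest points of the Aubry set. In particular, it always exists for analytic Lagrangians. The condition cannot be dropped: for some $C^\infty$ mechanical Lagrangians it is necessary, even between smooth positive densities. I also determine all minimizers of Wolansky's conditional action. The minimizer is unique and absolutely continuous up to a critical time, and after that time all the additional mass goes into a Mather measure.
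\end{abstract}

\section{Introduction}
Let $\lambda^+,\lambda^-$ be non-negative measures of equal mass on a compact manifold $M$, and let $c$ be a continuous cost. Monge's problem asks for a minimizer of
\begin{equation}\label{monge}
\inf_\Psi\Big\{\int_M c(x,\Psi(x))\,d\lambda^+\ ;\ \Psi_\#\lambda^+=\lambda^-\Big\}\ .
\end{equation}
Suppose that $c$ is a distance and $\lambda^+$ is absolutely continuous. The classical $L^1$ theory of transport then rests on two facts. The first is that a minimizer exists, in the Euclidean and Riemannian cases \cite{EG,CFM,TW,A,FM1}. The second is that, although there are many minimizers, the traffic they generate is described by a single {\it transport measure}, which is absolutely continuous \cite{A,FM2,DP}.

Wolansky \cite{W} placed the transport measure in the framework of weak KAM theory. Put $\lambda=\lambda^+-\lambda^-$. To a Lagrangian $l$, a time $T$ and a probability measure $\mu$ he associated a conditional action $\hC_T(\lambda\|\mu)$, and he proved that
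\begin{equation}\label{wol}
\min_\mu\hC_T(\lambda\|\mu)=\max_{E\geq\uE}\,[\D_E(\lambda)-ET]\ .
\end{equation}
Here $\uE$ is the ground energy and $\D_E$ is the transport cost for the Ma\~n\'e potential $D_E$. For the kinetic Lagrangian, the minimizers $\mu$ are the normalized classical transport measures. For $\lambda=0$ they are the projected Mather measures.

It is natural to ask whether the two classical facts hold throughout the range $E\geq\uE$ of (\ref{wol}). For $E>\uE$ the cost $D_E$ is a Finsler distance up to an exact term, and Bernard and Buffoni \cite{BB} proved that (\ref{monge}) has a solution. The end point $E=\uE$ is of a different nature. There, distinct points may be at zero distance, a ray may be recurrent, and rays may merge into the Aubry set and come out of it separately. It is also the level which arises in applications: $D_{\uE}$ is the Agmon distance of a potential, and the Freidlin--Wentzell quasipotential of a vector field.

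The first result is that none of these phenomena prevents the existence of an optimal map. The only possible obstruction lies in the set of {\it rest points}
$$Z=\{x\in M\ ;\ l(x,0)=-\uE\}\ .$$
If $\lambda^+$ is absolutely continuous, then
\begin{equation}\label{first}
\lambda^+\leq\lambda^-\ \text{on } Z\quad\Longrightarrow\quad\text{(\ref{monge}) has a solution for } c=D_{\uE}\ .
\end{equation}
Nothing is assumed about the size of the Aubry set or the dynamics on it.

The second result is that the obstruction is real. In dimension at least two, every Cantor set is the rest set of a $C^\infty$ mechanical Lagrangian for which (\ref{first}) is an equivalence between positive densities. If the Cantor set has positive volume, there are therefore smooth positive densities for which Monge's problem is solvable at every $E>\uE$ and unsolvable at $E=\uE$.

The third result concerns the transport measure. There is a critical time $T_c\in[0,\infty]$ such that the minimizer $\mu^T$ in (\ref{wol}) is unique and absolutely continuous for $T\leq T_c$. For $T>T_c$ the minimizers are {\it exactly} the measures
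\begin{equation}\label{third}
\frac{T_c}{T}\,\mu^{T_c}+\Big(1-\frac{T_c}{T}\Big)\mu_M\ ,
\end{equation}
where $\mu_M$ is a projected Mather measure.

\subsection{Overview}
Section~\ref{background} collects the facts needed from weak KAM theory and discusses earlier work. The precise statements are in Section~\ref{results}. Theorems~\ref{th1} and~\ref{th2}, on optimal maps, are proved in Section~\ref{maps}. Theorem~\ref{th3}, on transport measures, is proved in Section~\ref{measures}.

\subsection{Standing notations and assumptions}
\begin{enumerate}
\item $M$ is a compact connected Riemannian manifold without boundary, and $m$ is its volume measure. Both $TM\to M$ and $T^*M\to M$ are denoted by $\Pi$.
\item $l\in C^2(TM)$ is a Tonelli Lagrangian: $l_{vv}$ is positive definite and $l$ is superlinear in $v$. Its Legendre transform is $h\in C^2(T^*M)$. The Hamiltonian vector field is $X$, and its flow $\Phi^t$ is complete and $C^1$.
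\item The action of an absolutely continuous curve $z:[a,b]\to M$ at energy $E$ is $A_E(z)=\int_a^b(l(z,\dot z)+E)\,dt$.
\item Measures are finite and Borel, and $\|\nu\|$ is the total mass of $\nu\geq0$. The set of plans with marginals $\alpha,\beta$ is $\cP(\alpha,\beta)$.
\item $\lambda=\lambda^+-\lambda^-$, and $\lambda_+,\lambda_-$ are the positive and negative parts of $\lambda$. Mass travels from $\lambda^+$ to $\lambda^-$; the signs of \cite{W} are adapted to this convention.
\item Projections of Borel sets are analytic. Such a set is measurable, and if it has positive measure then it contains a compact set of positive measure. This is used without further comment.
\end{enumerate}

\section{Background}\label{background}
Let $\cN(\lambda)$ be the set of non-negative measures $\nu$ on $TM$ such that $\int l\,d\nu<\infty$ and
$$\int_{TM}\langle d\phi,v\rangle\,d\nu=-\int_M\phi\,d\lambda\qquad\text{for all }\phi\in C^1(M)\ .$$
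The elements of $\cN(0)$ are the {\it closed} measures. The ground energy is given by
\begin{equation}\label{ground}
-\uE=\min\Big\{\int l\,d\nu\ ;\ \nu\in\cN(0),\ \|\nu\|=1\Big\}\ ,
\end{equation}
and the minimizers are the {\it Mather measures}. The Ma\~n\'e potential is
$$D_E(x,y)=\inf\{A_E(z)\ ;\ z \text{ joins } x \text{ to } y \text{ in some positive time}\}\ .$$
It is identically $-\infty$ if $E<\uE$. If $E\geq\uE$, it is Lipschitz, vanishes on the diagonal and satisfies the triangle inequality \cite{CI,Fa,FS}.

\begin{example}\label{ex}
\begin{description}
\item{i)} If $l=\frac12|v|^2-V(x)$ then $\uE=\max V$, and $D_{\uE}$ is the Agmon distance with length element $\sqrt{2(\uE-V)}\,|dx|$.
\item{ii)} If $l=\frac12|v-W(x)|^2$ for a vector field $W$, then $\uE=0$. Motion along $W$ is free, and $D_0$ is the quasipotential of $W$.
\end{description}
\end{example}

Fix $E\geq\uE$. Kantorovich duality \cite{V} reads
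\begin{equation}\label{dual}
\D_E(\lambda):=\min_{\Lambda\in\cP(\lambda^+,\lambda^-)}\int D_E\,d\Lambda=\max_u\Big\{-\int u\,d\lambda\ ;\ u(y)-u(x)\leq D_E(x,y)\ \ \forall x,y\Big\}\ .
\end{equation}
The value and the maximizers depend only on $\lambda$. An {\it optimal map} is a Borel map $\Psi$ with $\Psi_\#\lambda^+=\lambda^-$ whose cost is $\D_E(\lambda)$. If $\lambda^+$ has no atoms, the infimum in (\ref{monge}) equals $\D_E(\lambda)$ \cite{P}, so the optimal maps are precisely the solutions of Monge's problem.

Fix a maximizer $u$ in (\ref{dual}). It is Lipschitz, hence differentiable $m$-a.e. Put
$$\delta(x,y)=D_E(x,y)-u(y)+u(x)\geq0\ ,\qquad x\preceq y\iff\delta(x,y)=0\ .$$
Since $\delta$ is continuous and satisfies the triangle inequality, $\preceq$ is a closed preorder. A plan is optimal if and only if it is concentrated on $\Gamma=\{(x,y);\ x\preceq y\}$. Write $x\sim y$ if $x\preceq y\preceq x$. This means $D_E(x,y)+D_E(y,x)=0$, so the equivalence relation $\sim$ does not depend on $u$. On the Aubry set its classes are Ma\~n\'e's static classes.

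A curve $z:[a,b]\to M$, $a<b$, is {\it calibrated} if $A_E(z)=u(z(b))-u(z(a))$. Restrictions and concatenations of calibrated curves are calibrated, and $z(s)\preceq z(t)$ for $s\leq t$. Let $R_\eps$ be the compact set of mid-points $z(0)$ of calibrated curves $z:[-\eps,\eps]\to M$, and let $R=\bigcup_{\eps>0}R_\eps$. The next two facts hold for every $E\geq\uE$ \cite[Chapter 4]{Fa}.
\begin{description}
\item{$\mathbf{F_1}$} If $z$ is calibrated, then $(z,l_v(z,\dot z))$ is an orbit of $\Phi^t$ in $\{h=E\}$. If $u$ is differentiable at $z(t)$, where $t$ may be an end point, then $du(z(t))=l_v(z(t),\dot z(t))$.
\item{$\mathbf{F_2}$} $u$ is differentiable at each point of $R$, and $du$ is Lipschitz on each $R_\eps$.
\end{description}
In particular, if $u$ is differentiable at $x$, then every calibrated curve starting from $x$ is a piece of
$$z_x(t):=\Pi\,\Phi^t(x,du(x))\ .$$

The known solutions of Monge's problem for $D_E$ use that the rays are embedded arcs along which a potential increases at a definite rate. This is the setting of \cite{BB} and of its non-compact extension \cite{Fi}. Localization for autonomous and extended-real-valued Lagrangians is developed in \cite{As,AM}. Relations between transport and Mather measures were found in \cite{BB2,DGG,W}. To my knowledge, Monge's problem at $E=\uE$ has not been solved before.

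Several ideas below come from earlier work. The selection of a plan by a secondary variational problem goes back to \cite{AP,AKP}, and the study of points with two targets follows \cite{BB}. The use of uncountably many translates along rays in Lemma~\ref{return} is due to Bianchini and Cavalletti \cite{BC}. The new element is the choice of secondary costs. They are built from a Borel injection and from a function which is monotone for $\preceq$, and they make a decomposition of $M$ into rays unnecessary.

\section{Description of the main results}\label{results}
\subsection{Optimal maps}
For the fixed energy $E\geq\uE$ let
$$Z=\{x\in M\ ;\ l(x,0)+E=0\}\ .$$
The Dirac mass at $(x,0)$ is closed, so $l(x,0)+\uE\geq0$. Thus $Z$ is empty if $E>\uE$. If $E=\uE$, it is either empty or the set of minima of $l(\cdot,0)$.

\begin{definition}
A set $S\subset M$ is {\em sparse} if it contains no two distinct points $x\sim y$.
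\end{definition}

\begin{theorem}\label{th1}
Let $E\geq\uE$ and $\lambda^+\ll m$. Assume that
\begin{equation}\label{cond}
\lambda_+(S)=0\quad\text{for every sparse Borel set } S\subset Z\ .
\end{equation}
Then there exists an optimal map for the cost $D_E$.
\end{theorem}

Condition (\ref{cond}) holds if $\lambda^+\leq\lambda^-$ on $Z$, which gives (\ref{first}). For $E>\uE$ it is void, and one recovers the theorem of \cite{BB}.

\begin{corollary}\label{cor1}
If $m(\partial Z)=0$, an optimal map exists for every $\lambda^+\ll m$ and every $\lambda^-$ of the same mass. This applies whenever $l(\cdot,0)$ is a Morse function, and whenever $M$ and $l(\cdot,0)$ are real-analytic.
\end{corollary}

Analyticity cannot be replaced by smoothness:

\begin{theorem}\label{th2}
Let $\dim M\geq2$ and let $K\subset M$ be non-empty, compact and totally disconnected. There exists $V\in C^\infty(M)$, $V\leq0$, with $\{V=0\}=K$, such that the following holds for $l=\frac12|v|^2-V$ and $E=\uE=0$.
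\begin{enumerate}
\item $D_0$ is a metric which induces the topology of $M$.
\item Let $\lambda^\pm=f^\pm m$, with $f^->0$ a.e.\ on $K$. An optimal map exists if and only if $f^+\leq f^-$ a.e.\ on $K$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $f^+\neq f^-$ be any two smooth positive probability densities. Choose a Cantor set $K\subset\{f^+>f^-\}$ of positive volume. For the corresponding potential $V$, Monge's problem at the ground energy has no solution, either for $(f^+,f^-)$ or for any uniformly close pair.
\end{example}

\begin{remark}
In the arXiv version of \cite{BB}, supercriticality is phrased as $D_E(x,y)+D_E(y,x)>0$ for $x\neq y$, while the proof passes through a Finsler metric. By Theorem~\ref{th2}, that inequality alone is not enough, and the hypothesis has to be read as $E>\uE$.
\end{remark}

\begin{remark}
Theorem~\ref{th2} shows that (\ref{cond}) is sharp in the class of smooth Lagrangians. I do not claim that it is necessary for each individual Lagrangian, or that the map in Theorem~\ref{th1} is canonical.
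\end{remark}

\subsection{Transport measures}
For $T>0$ and a probability measure $\mu$ on $M$, the conditional action of \cite{W} is
$$\hC_T(\lambda\|\mu)=\sup_{\phi\in C^1(M)}\Big\{-\int\phi\,d\lambda-T\int h(x,d\phi)\,d\mu\Big\}\ .$$
Its minimizers $\mu$ are called the {\it transport measures at time $T$}. The critical time is the right derivative at $\uE$ of the concave function $E\mapsto\D_E(\lambda)$:
\begin{equation}\label{Tc}
T_c=\sup_{E>\uE}\frac{\D_E(\lambda)-\D_{\uE}(\lambda)}{E-\uE}\in[0,\infty]\ .
\end{equation}

\begin{theorem}\label{th3}
Assume $\lambda_+\ll m$.
\begin{enumerate}
\item If $0<T<T_c$, the transport measure at time $T$ is unique and absolutely continuous.
\item If $T_c<\infty$, there is a measure $\sigma\ll m$ of mass $T_c$ with the following property. For every $T>0$ with $T\geq T_c$, the transport measures at time $T$ are exactly
$$T^{-1}\big(\sigma+(T-T_c)\mu_M\big)\ ,$$
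where $\mu_M$ runs over the projected Mather measures.
\end{enumerate}
\end{theorem}

\begin{remark}
That measures of the form (\ref{third}) are minimizers is part of \cite[Theorem 1]{W}. Theorem~\ref{th3} adds uniqueness, absolute continuity, and the absence of other minimizers. The approximation of the transport measure by minimizers of a relaxed problem is presented in \cite{W} under the assumption that the transport measure is unique. Theorem~\ref{th3} verifies this assumption for $T\leq T_c$, and for all $T$ if the Mather measure is unique.
\end{remark}

The two problems are linked. Monge's problem can fail only if the critical time is infinite:

\begin{corollary}\label{cor2}
If $\lambda^+\ll m$ and $T_c<\infty$, there exists an optimal map for $D_{\uE}$.
\end{corollary}

\section{Proof of Theorems~\ref{th1} \& \ref{th2}}\label{maps}
\subsection{Rays}
\begin{lemma}\label{rest}
If a calibrated curve has zero velocity at $x$, then $x\in Z$. A calibrated curve which meets $Z$ is constant.
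\end{lemma}
\begin{proof}
At zero velocity the energy is $-l(x,0)$, so the first claim follows from $\mathbf{F_1}$. If $x\in Z$, the constant curve at $x$ is calibrated. Inserting it into a calibrated curve through $x$ gives another calibrated curve. By $\mathbf{F_1}$ this is the projection of an orbit which is stationary on an interval, hence stationary throughout.
\end{proof}

For $\tau>0$, let $\Gamma_\tau$ be the set of pairs $(x,y)$ for which there is a calibrated curve $z:[0,\tau]\to M$ with $z(0)=x$ and $z(\tau)\preceq y$. The curve need not reach $y$, even asymptotically. The sets $\Gamma_\tau$ increase as $\tau$ decreases. They are compact, since calibrated curves are orbits in the compact set $\{h=E\}$.

\begin{lemma}\label{start}
If $x\preceq y$ and $x\neq y$, then $(x,y)\in\Gamma_\tau$ for some $\tau>0$.
\end{lemma}
\begin{proof}
Take curves $z_n:[0,T_n]\to M$ from $x$ to $y$ with $A_E(z_n)\to u(y)-u(x)$. Since $x\neq y$ and $l$ is superlinear, there is $\tau>0$ with $T_n>\tau$ for all $n$. The two quantities
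$$A_E(z_n|_{[0,\tau]})-u(z_n(\tau))+u(x)\ ,\qquad A_E(z_n|_{[\tau,T_n]})-u(y)+u(z_n(\tau))$$
are non-negative and their sum tends to zero. By Tonelli's compactness and lower semicontinuity theorem, a subsequence of $z_n|_{[0,\tau]}$ converges uniformly to a calibrated curve $z$. The second quantity is at least $\delta(z_n(\tau),y)$, so $z(\tau)\preceq y$.
\end{proof}

\begin{lemma}\label{null}
Let $t>0$ and $m(N)=0$. The initial points of calibrated curves $z:[0,\tau]\to M$ with $\tau>t$ and $z(t)\in N$ form an $m$-null set.
\end{lemma}
\begin{proof}
For such a curve, $y=z(t)$ lies in $N\cap R_{1/k}$ for some integer $k$, and $z(0)=\Pi\,\Phi^{-t}(y,du(y))$. By $\mathbf{F_2}$ this is a Lipschitz function of $y\in R_{1/k}$, and Lipschitz maps preserve null sets.
\end{proof}

The next lemma is the only place in the proof of Theorem~\ref{th1} where absolute continuity is used.

\begin{lemma}\label{return}
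Let $\tau>0$ and let $A\subset M\setminus Z$ be measurable, with $m(A)>0$. Assume that a calibrated curve of duration $\tau$ starts from each point of $A$. Then there are distinct points $x,x'\in A$ such that
$$x\preceq x'\ ,\qquad\text{and}\qquad x'\preceq y\ \text{ whenever }(x,y)\in\Gamma_\tau\ .$$
\end{lemma}
\begin{proof}
By Lusin's theorem we may assume that $A$ is compact, that $u$ is differentiable at each of its points, and that $du|_A$ is continuous. For $x\in A$, the curve $z_x$ is then the only calibrated curve on $[0,\tau]$ starting from $x$. By Lemma~\ref{rest}, $\dot z_x(0)\neq0$. By compactness there is $\eps\in(0,\tau)$ such that $z_x(t)\neq x$ for all $x\in A$ and $0<t<\eps$.

The compact sets $A_t=\{z_x(t);\ x\in A\}$, $0<t<\eps$, have positive volume by Lemma~\ref{null}. There are uncountably many of them, so two of them meet. Thus $z_x(t)=z_{x'}(s)$ for some $x,x'\in A$ and $0<s<t<\eps$. This point belongs to $R$, so by $\mathbf{F_1}$ and $\mathbf{F_2}$ the two orbits in $T^*M$ coincide there. Hence $x'=z_x(t-s)\neq x$. If $(x,y)\in\Gamma_\tau$, then $x\preceq x'\preceq z_x(\tau)\preceq y$.
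\end{proof}

\subsection{Exchange of targets}
Call a pair $(\alpha,\beta)$ of non-negative measures {\it admissible} if some plan in $\cP(\alpha,\beta)$ is concentrated on $\Gamma$. Call it {\it solvable} if there is a Borel map $\Psi$ with $\Psi_\#\alpha=\beta$ and $x\preceq\Psi(x)$ for $\alpha$-a.e.\ $x$.

We shall use the following gluing principle. Let $\Lambda\in\cP(\alpha,\beta)$, and let $\{P_j\}$ be a countable Borel partition of a set of full $\alpha$-measure. If the pair of marginals of each $\Lambda|_{P_j\times M}$ is solvable, then $(\alpha,\beta)$ is solvable. Indeed, one uses the $j$-th map on $P_j$.

We also need a theorem of Kellerer \cite{K}, in the form given in \cite[Theorem 3.1]{BJ}. Let $\Lambda$ be a finite measure on a Polish space $Y$, and let $B\subset Y\times Y$ be Borel. Then either $B\subset(N\times Y)\cup(Y\times N)$ for some $\Lambda$-null set $N$, or $B$ carries a non-zero measure whose two marginals are at most $\Lambda$.

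\begin{lemma}\label{swap}
Let $(\alpha,\beta)$ be admissible and let $a:M\to\R$ be bounded and Borel. There is a plan $\Lambda\in\cP(\alpha,\beta)$, concentrated on a Borel set $G\subset\Gamma$, such that
\begin{equation}\label{mono}
(x,y),(x',y')\in G,\ \ x\preceq y',\ \ x'\preceq y\quad\Longrightarrow\quad\big(a(x)-a(x')\big)\big(a(y)-a(y')\big)\geq0\ .
\end{equation}
\end{lemma}
\begin{proof}
The plans concentrated on $\Gamma$ form a non-empty weakly compact set. The functional $\Lambda\mapsto\int a(x)a(y)\,d\Lambda$ is continuous on it, because the marginals are fixed and $a$ can be approximated by continuous functions in $L^2(\alpha+\beta)$. Let $\Lambda$ be a maximizer.

Let $B$ be the set of pairs $((x,y),(x',y'))\in\Gamma\times\Gamma$ with $x\preceq y'$ and $x'\preceq y$ for which the product in (\ref{mono}) is negative. Suppose $B$ carries a measure $\vartheta\neq0$ with both marginals at most $\Lambda$. Then
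$$\Lambda+\frac12\int\big[\delta_{(x,y')}+\delta_{(x',y)}-\delta_{(x,y)}-\delta_{(x',y')}\big]\,d\vartheta$$
is a plan in $\cP(\alpha,\beta)$, concentrated on $\Gamma$, with a larger value of the functional. This is impossible. So the first alternative in Kellerer's theorem holds, and we take $G=\Gamma\setminus N$.
\end{proof}

We apply Lemma~\ref{swap} to two functions. The first is any Borel injection $b:M\to[0,1]$. The second is the continuous function
$$\psi(x)=\int_M\delta(x,w)\,dm(w)\ .$$
It has the property that
\begin{equation}\label{psi}
x\preceq y\quad\Longrightarrow\quad\psi(x)\leq\psi(y)\ ,\ \text{ with equality only if } x\sim y\ .
\end{equation}
Indeed, $x\preceq y$ gives $\delta(x,w)\leq\delta(y,w)$ for all $w$. If the integrals agree, then by continuity these two functions of $w$ agree, and $w=x$ gives $\delta(y,x)=0$.

Given $a$ and $G$ as in Lemma~\ref{swap}, let $G_x=\{y;\ (x,y)\in G\}$. For rational $r$ define
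$$A^r=\{x\ ;\ \text{there are } y_1,y_2\in G_x \text{ with } a(y_1)<r<a(y_2)\}\ .$$
If all the sets $A^r$ are $\alpha$-null, then $a$ is constant on $G_x$ for $\alpha$-a.e.\ $x$. When $a=b$, this means that $\Lambda$ is induced by a map, so $(\alpha,\beta)$ is solvable.

One more observation will be used twice. Let $a=b$ and $x,x'\in A^r$, with corresponding targets $y_1,y_2$ and $y_1',y_2'$. Then
\begin{equation}\label{twice}
x\preceq y_1',y_2'\quad\text{and}\quad x'\preceq y_1,y_2\qquad\Longrightarrow\qquad x=x'\ .
\end{equation}
To see this, apply (\ref{mono}) to $(x,y_1),(x',y_2')$ to get $b(x)\leq b(x')$. Then apply it to $(x,y_2),(x',y_1')$ to get $b(x)\geq b(x')$.

\begin{lemma}\label{diffuse}
An admissible pair $(\alpha,\beta)$ is solvable if $\alpha$ vanishes on all sparse Borel sets.
\end{lemma}
\begin{proof}
Take $a=b$. If $x,x'\in A^r$ and $x\sim x'$, the hypothesis of (\ref{twice}) holds by transitivity, so $x=x'$. Thus $A^r$ is sparse. Its compact subsets are therefore $\alpha$-null, and so is $A^r$.
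\end{proof}

\begin{lemma}\label{separated}
An admissible pair $(\alpha,\beta)$ is solvable if $\alpha\ll m$, $\alpha(Z)=0$ and $\alpha\perp\beta$.
\end{lemma}
\begin{proof}
Take $a=b$. Since $\alpha\perp\beta$, we may assume that $G$ does not meet the diagonal. Suppose $\alpha(A^r)>0$. By Lemma~\ref{start}, there are $\tau>0$ and a set $A\subset A^r\setminus Z$ of positive volume such that, for each $x\in A$, the two targets can be chosen with $(x,y_1),(x,y_2)\in\Gamma_\tau$. Lemma~\ref{return} gives distinct $x,x'\in A$ with $x\preceq x'\preceq y_1,y_2$. Also $x\preceq x'\preceq y_1',y_2'$. This contradicts (\ref{twice}).
\end{proof}

If $\alpha$ and $\beta$ overlap, a plan may leave part of the mass at $x$ in place and move the rest. The function $\psi$ serves to exclude this.

\begin{lemma}\label{sparse}
An admissible pair $(\alpha,\beta)$ is solvable if $\alpha\ll m$ and $\alpha$ is concentrated on a sparse Borel set $S$ disjoint from $Z$.
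\end{lemma}
\begin{proof}
Apply Lemma~\ref{swap} with $a=\psi$. We may assume $G\subset S\times M$.

We first show that each $A^r$ is $\alpha$-null. For $x\in A^r$ we have $\psi(x)\leq\psi(y_1)<\psi(y_2)$, so $y_2\neq x$. Suppose $\alpha(A^r)>0$. By Lemma~\ref{start}, on a subset of positive volume we can choose $y_2$ with $(x,y_2)\in\Gamma_\tau$ for one fixed $\tau$. Lemma~\ref{return} gives distinct $x,x'\in A^r$ with $x\preceq x'\preceq y_2$. As $S$ is sparse, (\ref{psi}) yields $\psi(x)<\psi(x')$. Take $y_1'\in G_{x'}$ with $\psi(y_1')<r$. Then $x\preceq y_1'$ and $x'\preceq y_2$, while
$$\big(\psi(x)-\psi(x')\big)\big(\psi(y_2)-\psi(y_1')\big)<0\ .$$
This contradicts (\ref{mono}).

Hence, for $\alpha$-a.e.\ $x$, the function $\psi$ takes a single value $\bar\psi(x)\geq\psi(x)$ on $G_x$. The function $\bar\psi$ has a Borel version, namely the integral of $\psi$ against the disintegration of $\Lambda$.

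Next we show that $G_x=\{x\}$ for $\alpha$-a.e.\ $x$ in $P_0=\{\bar\psi=\psi\}$. For these $x$, every $y\in G_x$ satisfies $y\sim x$, by (\ref{psi}). If the claim fails, there is a subset of $S$ of positive volume each point $x$ of which has a target $y\sim x$ with $(x,y)\in\Gamma_\tau$, for one fixed $\tau$. Lemma~\ref{return} gives distinct $x,x'\in S$ with $x\preceq x'\preceq y\preceq x$. This is impossible, since $S$ is sparse. So on $P_0$ the plan is induced by the identity.

Finally, partition $\{\psi<\bar\psi\}$ into Borel sets $P_j\subset\{\psi<r_j<\bar\psi\}$, $j\geq1$, with $r_j$ rational. The marginals of $\Lambda|_{P_j\times M}$ are concentrated on the disjoint sets $\{\psi<r_j\}$ and $\{\psi>r_j\}$. They form a solvable pair by Lemma~\ref{separated}, and the gluing principle completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
Among the countable unions of sparse Borel sets, choose one, $S=\bigcup_jS_j$, of largest $\lambda^+$-measure. We may take the $S_j$ disjoint. By maximality, $\lambda^+$ vanishes on every sparse Borel subset of $M\setminus S$.

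Let $F=S\cap Z$. By (\ref{cond}), $\lambda_+(F)=0$, that is, $\lambda^+|_F\leq\lambda^-$. Put
$$\alpha=\lambda^+-\lambda^+|_F\ ,\qquad\beta=\lambda^--\lambda^+|_F\ .$$
These measures are non-negative and $\alpha-\beta=\lambda$. So $u$ is a maximizer in (\ref{dual}) for $(\alpha,\beta)$ as well, and an optimal plan $\Lambda\in\cP(\alpha,\beta)$ is concentrated on $\Gamma$.

Partition $M\setminus F$ into $M\setminus S$ and the sets $S_j\setminus Z$. Lemma~\ref{diffuse} applies to the marginals of the part of $\Lambda$ over $M\setminus S$. Lemma~\ref{sparse} applies to the marginals of each of the other parts. By gluing, $(\alpha,\beta)$ is solvable. Extend the resulting map by the identity on $F$. The extension $\Psi$ sends $\lambda^+$ to $\lambda^-$ and satisfies $x\preceq\Psi(x)$ for $\lambda^+$-a.e.\ $x$. Hence it is optimal. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor1}}
Let $c:[0,1]\to Z$ be a smooth curve, and run through it in time $1/\eps$. The action is
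$$\eps^{-1}\int_0^1\big[l(c,\eps\dot c)-l(c,0)\big]\,ds\ \longrightarrow\ \int_0^1\langle l_v(c,0),\dot c\rangle\,ds\qquad(\eps\to0)\ .$$
The reversed curve gives the opposite limit, so $c(0)\sim c(1)$. A sparse set therefore meets each component of the interior of $Z$ at most once, and its intersection with that interior is countable. If $m(\partial Z)=0$, all sparse Borel subsets of $Z$ are $m$-null, and (\ref{cond}) holds.

If $l(\cdot,0)$ is a Morse function, $Z$ is finite. If it is analytic, then either $m(Z)=0$ or $Z=M$. In all these cases $m(\partial Z)=0$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th2}}
The plan is to surround each point of $K$, at all scales, by a wall which is cheaper to go around than to cross. No shortest path can then pass through a point of $K$.

\medskip\noindent{\it Small domains.}
Every $x\in K$ is interior to an arbitrarily small compact domain $B$ whose boundary is smooth, connected and disjoint from $K$. To see this, take a small coordinate ball $O\ni x$. Since $K$ is compact and totally disconnected, it has a relatively open and closed subset $K'\subset O$ containing $x$. Choose $\phi\in C_c^\infty(O)$ equal to $1$ on $K'$ and to $0$ on $K\setminus K'$, and a regular value $s\in(0,1)$. A generic ray from $x$ crosses $\{\phi=s\}$ an odd number of times. Hence it crosses some component of this hypersurface an odd number of times. By the Jordan--Brouwer theorem, which requires $\dim M\geq2$, that component bounds the desired domain.

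\medskip\noindent{\it The potential.}
Put $N_0=M$. Given a closed neighborhood $N_{k-1}$ of $K$, cover $K$ by the interiors of finitely many such domains, contained in $N_{k-1}$ and of diameter at most $1/k$. Call them the domains of level $k$, and let $\Sigma_k$ be the union of their boundaries. Then choose a closed neighborhood $N_k\subset N_{k-1}$ of $K$ which is disjoint from $\Sigma_k$ and lies within distance $1/k$ of $K$.

Let $\chi_k\geq0$ be a smooth function whose zero set is $\Sigma_k\cup N_k$. Let $w_k$ be the infimum of $\int\chi_k(z)|\dot z|\,dt$ over the curves joining $\Sigma_k$ to $K$. It is positive, since $\Sigma_k$ and $N_k$ are disjoint compact sets. Let $\ell_k$ be the largest intrinsic diameter of the boundary of a domain of level $k$. Choose $c_j>0$ inductively, so small that
$$c_j\|\chi_j\|_{C^j}\leq2^{-j}\ ,\qquad\ell_k\,c_j\max\chi_j\leq2^{k-j}c_kw_k\quad\text{for all } k<j\ ,$$
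and set
$$n=\sum_{j\geq1}c_j\chi_j\ ,\qquad V=-\tfrac12n^2\ .$$
Then $n$ is smooth and vanishes exactly on $K$. Hence $\uE=0$ and $Z=K$. For $j\leq k$ the function $\chi_j$ vanishes on $\Sigma_k$, so
\begin{equation}\label{cheap}
\ell_k\max_{\Sigma_k}n\leq c_kw_k\ .
\end{equation}

\medskip\noindent{\it A strict triangle inequality.}
The function $D_0$ is symmetric and non-negative. Since $l\geq n|v|$, the action of any curve joining $\Sigma_k$ to $K$ is at least $c_kw_k$. On the other hand, let $B$ be a domain of level $k$. Moving along $\partial B$ with constant speed $\max_{\Sigma_k}n$, and using (\ref{cheap}), we get
$$D_0(p,q)\leq c_kw_k\qquad\text{for all } p,q\in\partial B\ .$$
Now let $z\in K$ and $x,y\neq z$. For large $k$, there is a domain $B$ of level $k$ which contains $z$ in its interior and contains neither $x$ nor $y$. Every curve from $x$ or $y$ to $z$ meets $\partial B$. So for suitable $p,q\in\partial B$,
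\begin{equation}\label{wall}
D_0(x,z)\geq D_0(x,p)+c_kw_k\ ,\qquad D_0(z,y)\geq c_kw_k+D_0(q,y)\ .
\end{equation}
Adding these and using $D_0(p,q)\leq c_kw_k$, we obtain
\begin{equation}\label{strict}
D_0(x,z)+D_0(z,y)>D_0(x,y)\qquad\text{for all } z\in K,\ \ x,y\neq z\ .
\end{equation}
By (\ref{wall}), $D_0(x,z)>0$ if $z\in K$ and $x\neq z$. The same holds if $z\notin K$, because $n>0$ near $z$. Thus $D_0$ is a continuous metric on the compact space $M$, which proves part 1.

\medskip\noindent{\it Proof of part 2.}
If $f^+\leq f^-$ a.e.\ on $K$, Theorem~\ref{th1} gives an optimal map. Conversely, let $\Psi$ be an optimal map. Then $x\preceq\Psi(x)$ on a Borel set $M_0$ of full $\lambda^+$-measure. Put
$$A=\{z\in K\cap M_0\ ;\ \Psi(z)\neq z\}\ .$$
Suppose $x\in M_0$ and $z=\Psi(x)\in A$. Then $x\neq z$, $y:=\Psi(z)\neq z$, and $x\preceq z\preceq y$. So
$$D_0(x,z)+D_0(z,y)=u(y)-u(x)\leq D_0(x,y)\ ,$$
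which contradicts (\ref{strict}). It follows that $\lambda^-(A)=\lambda^+(\Psi^{-1}A)=0$. Since $f^->0$ a.e.\ on $K$, we get $m(A)=0$. Therefore $\Psi$ is the identity $\lambda^+$-a.e.\ on $K$, and $\lambda^+|_K\leq\Psi_\#\lambda^+=\lambda^-$. \hfill$\Box$

\section{Proof of Theorem~\ref{th3}}\label{measures}
\subsection{Auxiliary results}
We may assume $\lambda\neq0$ when convenient; for $\lambda=0$ the arguments apply with no curves. For $E\geq\uE$ define
$$\cO_E=\Big\{\nu\in\cN(\lambda)\ ;\ \int(l+E)\,d\nu=\D_E(\lambda)\Big\}\ .$$
No constraint is imposed on the mass of $\nu$, and $\cO_E$ may be empty. For each $E$ we fix one maximizer $u$ in (\ref{dual}).

\begin{lemma}\label{paths}
Every $\nu\in\cN(\lambda)$ satisfies $\int(l+E)\,d\nu\geq\D_E(\lambda)$. If $\nu\in\cO_E$, then $\nu=\nu_1+\nu_0$, where $\nu_0$ is closed, $\int(l+E)\,d\nu_0=0$, and
\begin{equation}\label{nu1}
\nu_1=\int\Big(\int_0^{\tau(z)}\delta_{(z(t),\dot z(t))}\,dt\Big)\,d\pi(z)\ .
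\end{equation}
Here $\pi$ is a measure on non-constant calibrated curves $z:[0,\tau(z)]\to M$, whose initial and final points have the laws $\lambda_+$ and $\lambda_-$.
\end{lemma}

The next lemma is a form of \cite[Theorems 1 and 3]{W} which keeps track of the minimizers.

\begin{lemma}\label{minimax}
For each $T>0$, the function $E\mapsto\D_E(\lambda)-ET$ attains its maximum on $[\uE,\infty)$. If $E$ is any maximizer, then $\cO_E$ has an element of mass $T$. The transport measures at time $T$ are exactly the measures $T^{-1}\Pi_\#\nu$ with $\nu\in\cO_E$ and $\|\nu\|=T$.
\end{lemma}

The main step is the following.

\begin{lemma}\label{least}
Assume $\lambda_+\ll m$ and $\cO_E\neq\emptyset$. There is $\nu_E\in\cO_E$ with $\Pi_\#\nu_E\ll m$ such that
$$\cO_E=\{\nu_E\}\ \text{ if } E>\uE\ ,\qquad\cO_{\uE}=\{\nu_{\uE}+s\,\nu_M\ ;\ s\geq0,\ \nu_M\text{ a Mather measure}\}\ .$$
\end{lemma}

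\begin{proof}[Proof of Lemma~\ref{paths}]
We use Smirnov's decomposition \cite[Theorem C]{Sm}. Let $J$ be a finite vector measure on $\R^N$ whose divergence is a finite measure. Then $J=P+Q$, where $\operatorname{div}P=0$ and $|J|=|P|+|Q|$. Moreover, $Q$ is the integral of oriented simple rectifiable arcs against a measure $\pi$, and $|Q|$ is the integral of their length measures. The initial and final points of the arcs have the laws $(\operatorname{div}J)_+$ and $(\operatorname{div}J)_-$.

Let $\mu=\Pi_\#\nu$, and let $W(x)\in T_xM$ be the barycenter of $\nu$ on the fiber over $x$. The measure $(\mathrm{id},W)_\#\mu$ belongs to $\cN(\lambda)$. By strict convexity, its action is smaller than that of $\nu$ unless it equals $\nu$. So it suffices to treat $\nu=(\mathrm{id},W)_\#\mu$.

Embed $M$ in some $\R^N$ and decompose $J=W\mu$, whose divergence is $\lambda$. As there is no cancellation, $\pi$-a.e.\ arc lies in $M$ and has unit tangent $W/|W|$ almost everywhere. The measure $\mu_1=|Q|/|W|$ is at most $\mu$. Hence the time $\tau(z)=\int_z|W|^{-1}\,ds$ is finite for $\pi$-a.e.\ arc, and we can parametrize the arcs by $\dot z=W(z)$. Then $\nu_1=(\mathrm{id},W)_\#\mu_1$ has the form (\ref{nu1}). The remainder $\nu_0=\nu-\nu_1\geq0$ has flux $P$, so it is closed. By (\ref{ground}) and (\ref{dual}),
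\begin{align*}
\int(l+E)\,d\nu&=\int A_E(z)\,d\pi+\int(l+E)\,d\nu_0\\
&\geq\int\big[u(z(\tau(z)))-u(z(0))\big]\,d\pi=\D_E(\lambda)\ .
\end{align*}
Equality holds only if $\pi$-a.e.\ curve is calibrated and $\int(l+E)\,d\nu_0=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{minimax}]
The function $E\mapsto\D_E(\lambda)$ is non-decreasing, and it is right-continuous by monotone convergence. So it is upper semicontinuous. Using curves of a fixed short duration, we get $\D_E(\lambda)\leq C+ET/2$ for large $E$. Hence the maximum is attained. Denote it by $\kappa$.

For non-negative measures $\nu$ on $TM$ of mass $T$ and finite action, and for $\phi\in C^1(M)$, put
$$\mathcal G(\nu,\phi)=\int\big(l-\langle d\phi,v\rangle\big)\,d\nu-\int\phi\,d\lambda\ .$$
This function is affine in each variable. By superlinearity, it is lower semicontinuous in $\nu$, with compact sublevel sets. The minimax theorem \cite[Chapter 6]{AE} therefore gives $\min_\nu\sup_\phi\mathcal G=\sup_\phi\inf_\nu\mathcal G$, with or without the constraint $\Pi_\#\nu=T\mu$. The supremum over $\phi$ is $\int l\,d\nu$ if $\nu\in\cN(\lambda)$, and $+\infty$ otherwise. The infimum over $\nu$ is computed by Legendre duality. We obtain
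\begin{align}
\min\Big\{\int l\,d\nu\ ;\ \nu\in\cN(\lambda),\ \Pi_\#\nu=T\mu\Big\}&=\hC_T(\lambda\|\mu)\ ,\label{mm1}\\
\min\Big\{\int l\,d\nu\ ;\ \nu\in\cN(\lambda),\ \|\nu\|=T\Big\}&=\sup_\phi\Big\{-\int\phi\,d\lambda-T\max_Mh(x,d\phi)\Big\}\ ,\label{mm2}
\end{align}
where the minimum over an empty set is $+\infty$.

If $\max h(x,d\phi)=E'$, then $\phi(y)-\phi(x)\leq D_{E'}(x,y)$ for all $x,y$. Hence $E'\geq\uE$ and $-\int\phi\,d\lambda\leq\D_{E'}(\lambda)$. So the value in (\ref{mm2}) is at most $\kappa$. By Lemma~\ref{paths} it is at least $\kappa$. For any maximizing $E$, the minimizers in (\ref{mm2}) are therefore the elements of $\cO_E$ of mass $T$. By (\ref{mm1}), their normalized projections are exactly the transport measures.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{least}]
{\it Step 1: the measures (\ref{nu1}) have absolutely continuous projections.} If $m(N)=0$, then
$$\Pi_\#\nu_1(N)=\int_0^\infty\pi\{z\ ;\ \tau(z)>t,\ z(t)\in N\}\,dt=0\ ,$$
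by Lemma~\ref{null} and the assumption $\lambda_+\ll m$.

\medskip\noindent{\it Step 2: the laws of the initial and final covectors do not depend on $\pi$.} For $\pi$-a.e.\ $z$, the function $u$ is differentiable at $x=z(0)$, and $z$ is a piece of $z_x$. So the initial covector has the law $(\mathrm{id},du)_\#\lambda_+$.

At a point $x$ of differentiability, let $\theta(x)\in[0,\infty]$ be the supremum of the times $t$ such that $z_x$ is calibrated on $[0,t]$, with $\theta(x)=0$ if there is none. Put $e(x)=\Phi^{\theta(x)}(x,du(x))$ if $\theta(x)<\infty$. Otherwise let $e(x)=*$, an auxiliary point. The map $e$ is Borel.

Consider a curve $z$ as above, with final point $y$ and final covector $w\in T^*M$. There are two cases.
\begin{itemize}
\item If $y\in R$, then $w=(y,du(y))$ and $\theta(x)=\tau(z)+\theta(y)$. Hence $e(x)=e(y)$.
\item If $y\notin R$, then $z$ has no calibrated forward extension. Hence $\theta(x)=\tau(z)$ and $w=e(x)$.
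\end{itemize}
The curves of the first kind contribute $e_\#(\lambda_-|_R)$ to the law $e_\#\lambda_+$ of $e(x)$. The rest of this law is the distribution of $w$ over the curves of the second kind. So the law of $w$ is
$$(\mathrm{id},du)_\#(\lambda_-|_R)+e_\#\lambda_+-e_\#(\lambda_-|_R)\ ,$$
which does not involve $\pi$.

\medskip\noindent{\it Step 3: two measures of the form (\ref{nu1}) differ by an invariant signed measure.} Transfer them to $T^*M$ by the Legendre map. They are supported in the compact set $\{h=E\}$. For $F\in C^1(T^*M)$, the integral of $XF$ against either of them is the integral of $F$ against the law of the final covector, minus its integral against the law of the initial covector. By Step 2, their difference $\eta$ satisfies $\int XF\,d\eta=0$. Replacing $F$ by $F\circ\Phi^t$ shows that $\int F\circ\Phi^t\,d\eta$ does not depend on $t$. So $\eta$ is invariant. Its positive and negative parts are then invariant as well, and hence closed when viewed on $TM$.

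\medskip\noindent{\it Step 4: the element of least mass.} A sequence in $\cO_E$ with bounded mass has bounded action. By superlinearity it is tight, and $|v|$ is uniformly integrable along it. Its limit points belong to $\cO_E$, by lower semicontinuity of the action and Lemma~\ref{paths}. So $\cO_E$ has an element $\nu_E$ of least mass.

If $0\leq\rho\leq\nu_E$ and $\rho$ is closed, then $\rho=0$. Indeed, $\nu_E-\rho\in\cN(\lambda)$ and $\int(l+E)\,d\rho\geq0$. By Lemma~\ref{paths} we get $\nu_E-\rho\in\cO_E$, and minimality of the mass forces $\rho=0$. In particular, $\nu_E$ is itself of the form (\ref{nu1}), so $\Pi_\#\nu_E\ll m$ by Step 1.

Now let $\nu=\nu_1+\nu_0\in\cO_E$. The negative part of $\nu_1-\nu_E$ is closed by Step 3, and it is at most $\nu_E$. So it vanishes. Thus $\nu-\nu_E$ is a non-negative closed measure with $\int(l+E)\,d(\nu-\nu_E)=0$. By (\ref{ground}), it is zero if $E>\uE$, and it is a multiple of a Mather measure if $E=\uE$. Conversely, adding a multiple of a Mather measure to $\nu_{\uE}$ gives an element of $\cO_{\uE}$.
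\end{proof}

\subsection{End of the proof of Theorem~\ref{th3}}
By (\ref{Tc}), the energy $\uE$ maximizes $\D_E(\lambda)-ET$ if and only if $T\geq T_c$.

If $T<T_c$, choose a maximizer $E>\uE$. By Lemmas~\ref{minimax} and~\ref{least}, the only transport measure is $T^{-1}\Pi_\#\nu_E$, and it is absolutely continuous. This proves part 1.

Now let $T_c<\infty$. By Lemma~\ref{minimax}, $\cO_{\uE}$ has an element of mass $T$ for every positive $T\geq T_c$. Hence $\|\nu_{\uE}\|\leq T_c$. On the other hand, Lemma~\ref{paths} gives, for $E>\uE$,
$$\D_E(\lambda)\leq\int(l+E)\,d\nu_{\uE}=\D_{\uE}(\lambda)+(E-\uE)\,\|\nu_{\uE}\|\ ,$$
so $T_c\leq\|\nu_{\uE}\|$. Part 2 now follows from Lemmas~\ref{minimax} and~\ref{least}, with $\sigma=\Pi_\#\nu_{\uE}$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor2}}
If $T_c<\infty$, then $\cO_{\uE}\neq\emptyset$ by Lemma~\ref{minimax}. By Lemma~\ref{paths}, $\lambda_+$ is the law of the initial points of a family of non-constant calibrated curves. By Lemma~\ref{rest}, none of them starts in $Z$. So $\lambda_+(Z)=0$, and Theorem~\ref{th1} applies. \hfill$\Box$

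\begin{thebibliography}{99}
\bibitem{A} L. Ambrosio, {\it Lecture notes on optimal transport problems}, Lecture Notes in Math. 1812, Springer (2003), 1--52.
\bibitem{AKP} L. Ambrosio, B. Kirchheim and A. Pratelli, {\it Existence of optimal transport maps for crystalline norms}, Duke Math. J. 125 (2004), 207--241.
\bibitem{AP} L. Ambrosio and A. Pratelli, {\it Existence and stability results in the $L^1$ theory of optimal transportation}, Lecture Notes in Math. 1813, Springer (2003), 123--160.
\bibitem{As} R. Assouline, {\it Curvature-dimension for autonomous Lagrangians}, arXiv:2409.08001.
\bibitem{AM} R. Assouline and D. Manini, {\it $L^1$ localization for extended-real-valued Lagrangians and the electromagnetic Monge problem}, arXiv:2611.37769.
\bibitem{AE} J.-P. Aubin and I. Ekeland, {\it Applied Nonlinear Analysis}, Wiley, 1984.
\bibitem{BJ} M. Beiglb\"ock and N. Juillet, {\it On a problem of optimal transport under marginal martingale constraints}, Ann. Probab. 44 (2016), 42--106.
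\bibitem{BB} P. Bernard and B. Buffoni, {\it The Monge problem for supercritical Ma\~n\'e potentials on compact manifolds}, Adv. Math. 207 (2006), 691--706; arXiv:math/0502136.
\bibitem{BB2} P. Bernard and B. Buffoni, {\it Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. 9 (2007), 85--121.
\bibitem{BC} S. Bianchini and F. Cavalletti, {\it The Monge problem for distance cost in geodesic spaces}, Comm. Math. Phys. 318 (2013), 615--673.
\bibitem{CFM} L. Caffarelli, M. Feldman and R. J. McCann, {\it Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc. 15 (2002), 1--26.
\bibitem{CI} G. Contreras and R. Iturriaga, {\it Global Minimizers of Autonomous Lagrangians}, IMPA, 1999.
\bibitem{DGG} L. De Pascale, M. S. Gelli and L. Granieri, {\it Minimal measures, one-dimensional currents and the Monge--Kantorovich problem}, Calc. Var. 27 (2006), 1--23.
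\bibitem{DP} L. De Pascale and A. Pratelli, {\it Regularity properties for Monge transport density and for solutions of some shape optimization problem}, Calc. Var. 14 (2002), 249--274.
\bibitem{EG} L. C. Evans and W. Gangbo, {\it Differential equations methods for the Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no. 653.
\bibitem{Fa} A. Fathi, {\it Weak KAM Theorem in Lagrangian Dynamics}, preliminary version 10, 2008.
\bibitem{FS} A. Fathi and A. Siconolfi, {\it Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004), 363--388.
\bibitem{FM1} M. Feldman and R. J. McCann, {\it Monge's transport problem on a Riemannian manifold}, Trans. Amer. Math. Soc. 354 (2002), 1667--1697.
\bibitem{FM2} M. Feldman and R. J. McCann, {\it Uniqueness and transport density in Monge's mass transportation problem}, Calc. Var. 15 (2002), 81--113.
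\bibitem{Fi} A. Figalli, {\it The Monge problem on non-compact manifolds}, Rend. Sem. Mat. Univ. Padova 117 (2007), 147--166.
\bibitem{K} H. G. Kellerer, {\it Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete 67 (1984), 399--432.
\bibitem{P} A. Pratelli, {\it On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation}, Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007), 1--13.
\bibitem{Sm} S. K. Smirnov, {\it Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. 5 (1994), 841--867.
\bibitem{TW} N. S. Trudinger and X.-J. Wang, {\it On the Monge mass transfer problem}, Calc. Var. 13 (2001), 19--31.
\bibitem{V} C. Villani, {\it Optimal Transport, Old and New}, Springer, 2009.
\bibitem{W} G. Wolansky, {\it Limit theorems for optimal mass transportation}, arXiv:0903.0145.
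\end{thebibliography}
\end{document}
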